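# A short proof that Talagrand's inequality is a restricted log-Sobolev inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gozlan, Roberto and Samson proved that the transport-entropy inequality $\mathbf T_p$ on a metric space is equivalent to a log-Sobolev inequality restricted to $c$-convex functions. Their proof rests on a pointwise Hamilton–Jacobi calculus. We prove the full theorem, with the same constants and including the non-geodesic version, without that calculus. The hard implication reduces to the entropy inequality and a differential inequality for one monotone function of one real variable. We also give a short, independent proof of their Hamilton–Jacobi theorem.

## 1. Introduction

### Setting

In Sections 1–3, as in [GRS14], $(X,d)$ is a metric space whose closed balls are compact and $\mu$ is a Borel probability measure on $X$. Fix $p\ge2$ and put $q=p/(p-1)$ and $c(x,y)=d(x,y)^p/p$.

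We write $\rho(f)=\int f\,d\rho$. The relative entropy of $\rho$ with respect to $\mu$ is $H(\rho)$, and $\mathcal T(\mu,\rho)$ is the infimum of $\int c\,d\pi$ over couplings $\pi$ of $\mu$ and $\rho$. The space of bounded continuous functions is $C_b$, and $\operatorname{Ent}(e^f)=\mu(fe^f)-\mu(e^f)\log\mu(e^f)$. For $k>0$ let
$$P^kg(x)=\sup_y\{g(y)-kc(x,y)\},\qquad Q^kg(x)=\inf_y\{g(y)+kc(x,y)\}.$$

A function $f:X\to\mathbb R$ is *$kc$-convex* if $f=P^kg$ for some $g:X\to[-\infty,\infty]$. Such a function is lower semicontinuous. Its subdifferential is
$$\partial_kf(x)=\{y:\ f(z)\ge f(x)+kc(x,y)-kc(z,y)\ \text{ for all }z\}.$$
We use the slopes
$$|\nabla^-_{kc}f|(x)=k\,d\big(x,\partial_kf(x)\big)^{p-1},\qquad |\nabla^\pm f|(x)=\limsup_{z\to x}\frac{[f(z)-f(x)]_\pm}{d(x,z)},$$
where $d(x,\emptyset)=\infty$, and $|\nabla^\pm f|=0$ at isolated points. Finally, for $u>1$ let
$$\beta_p(u)=\frac{u}{(u^{1/(p-1)}-1)^{p-1}}=\big(1-u^{-1/(p-1)}\big)^{1-p}.$$

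For $C>0$, consider the following properties of $\mu$.

- $\mathbf T(C)$: $\mathcal T(\mu,\nu)\le C\,H(\nu)$ for all probability measures $\nu$.
- $\boldsymbol\tau(C)$: for all $f\in C_b$ and $0<\lambda<1/C$,
$$\operatorname{Ent}(e^f)\le\frac1{1-\lambda C}\int(f-Q^\lambda f)e^f\,d\mu.$$
- $\mathbf R^\partial(C)$: for all $0<k<1/C$, all $1<u<1/(kC)$ and all $kc$-convex $f$ with $\mu(e^f)<\infty$,
$$\operatorname{Ent}(e^f)\le\frac{\beta_p(u)-1}{1-kCu}\int\frac{|\nabla^-_{kc}f|^q}{pk^{q-1}}\,e^f\,d\mu.$$
- $\mathbf R^+(C)$: the same as $\mathbf R^\partial(C)$, with $|\nabla^+f|$ in place of $|\nabla^-_{kc}f|$.

The condition $\mu(e^f)<\infty$ only ensures that the entropy is defined.

**Theorem 1** ([GRS14, Theorems 1.15 and 5.1]).

(a) *Each of $\mathbf R^\partial(C)$ and $\mathbf R^+(C)$ implies $\mathbf T(\kappa_pC)$, where $\kappa_p$ depends only on $p$ and $\kappa_2=e^2$.*

(b) *$\mathbf T(C)\Rightarrow\boldsymbol\tau(C)\Rightarrow\mathbf R^\partial(C)$. If $X$ is geodesic, then also $\mathbf R^\partial(C)\Rightarrow\mathbf R^+(C)$.*

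Thus $\mathbf T$, $\boldsymbol\tau$ and $\mathbf R^\partial$ are always equivalent up to the factor $\kappa_p$. On a geodesic space all four properties are equivalent, and their optimal constants satisfy
$$C_{\mathbf R^+}\le C_{\mathbf R^\partial}\le C_{\boldsymbol\tau}\le C_{\mathbf T}\le\kappa_pC_{\mathbf R^+}.$$

### Previous proofs

The substance of the theorem is (a). In Euclidean space, [GRS11] proves the quadratic case in two ways. One follows the Hamilton–Jacobi method of Bobkov, Gentil and Ledoux [BGL01] and gives the factor $8$. The other uses tensorization and Gozlan's characterization of $\mathbf T_2$ by dimension-free concentration [Go09], and gives the factor $9$. On metric spaces, [GRS13] proves $\mathbf T\Leftrightarrow\boldsymbol\tau$ by tensorization.

There are also short proofs of the Otto–Villani theorem [OV00] on metric spaces, by gradient flows [GL13] and by a variational method [FGJ]. They start from the unrestricted log-Sobolev inequality.

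The only proof of the full Theorem 1 that I know is the one in [GRS14]. After comparing slopes with distances to maximizers, it takes four steps:

1. It computes the one-sided time derivatives of the Hopf–Lax semigroup at every point.
2. It proves uniform estimates in time and differentiates an exponential integral along the semigroup.
3. It constructs a time-dependent exponent by solving a nonlinear differential equation.
4. It justifies that construction by studying the regularity and asymptotics of the optimal parameter $u$.

### What is new

The contribution is the proof of (a) in Section 2, which needs none of these four steps. It also uses no tensorization, gradient flow or extremal measure. The idea is to fix $\nu$ and optimize over test functions before differentiating. This produces the function
$$\Phi(k)=\sup_{g\in C_b}\Big\{\nu(g)-\log\mu\big(e^{P^kg}\big)\Big\}.$$
The log-Sobolev inequality gives an exact comparison between two values of $\Phi$. No exponent has to be constructed, because the supremum absorbs any rescaling of $g$. No regularity has to be proved, because $\Phi$ is monotone.

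Formally, $\Phi$ is the dual of the Moreau–Yosida envelope $\inf_\rho\{H(\rho)+k\mathcal T(\rho,\nu)\}$ from [JKO98], but we do not use this. The final integration is in the style of Herbst's argument. The use of sup-convolutions and the constant $\kappa_p$ come from [GRS11, GRS14].

Part (b) was already elementary. Section 3 proves it along the lines of [GRS11, GRS14], adding the details needed for unbounded test functions. Section 4 gives a short proof of the other main theorem of [GRS14], the Hamilton–Jacobi equation. Theorem 1 does not depend on it.

### Standard facts used

For bounded Borel $f$, put $\Lambda(f)=\log\mu(e^f)$ and $\mu_f=e^{f-\Lambda(f)}\mu$. Then
$$\frac{\operatorname{Ent}(e^f)}{\mu(e^f)}=H(\mu_f)=\mu_f(f)-\Lambda(f).\tag{1}$$
We use three textbook facts.

- **Entropy inequality.** For every probability measure $\rho$ and bounded Borel $h$, $\rho(h)-H(\rho)\le\Lambda(h)$. This follows from Jensen's inequality.
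- **Kantorovich duality** [Vi09, Theorem 5.10]. $\mathcal T(\mu,\nu)=\sup_{g\in C_b}\{\nu(g)-\mu(P^1g)\}$, the value $\infty$ being allowed.
- **Lebesgue's theorem.** A nondecreasing $\varphi:[a,b]\to\mathbb R$ is differentiable almost everywhere, and $\int_a^b\varphi'\le\varphi(b)-\varphi(a)$.

## 2. Proof of Theorem 1(a)

Define
$$\theta(s)=\inf_{1<u<1/s}\frac{\beta_p(u)-1}{1-su}\quad(0<s<1),\qquad \log\kappa_p=\int_0^1\frac{\theta(s)}{1+\theta(s)}\,\frac{ds}s.$$
The function $\theta$ is finite, nonnegative and nondecreasing. The choice $u=1/(2s)$ gives $\theta(s)=O(s^{1/(p-1)})$ as $s\to0$, so $\kappa_p<\infty$. For $p=2$ we have $\beta_2(u)-1=1/(u-1)$. Hence $\theta(s)=4s/(1-s)^2$ and $\log\kappa_2=\int_0^14(1+s)^{-2}\,ds=2$.

The geometry enters only through the following pointwise bound.

**Lemma 2.** *Let $g\in C_b$ and $f=P^kg$, and let $G$ be either $|\nabla^-_{kc}f|$ or $|\nabla^+f|$. Then for $0\le\delta<1$,*
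$$\delta\,\frac{G^q}{pk^{q-1}}\le P^{(1-\delta)k}g-f.$$

*Proof.* Fix $x$. Take $z_n\to x$ realizing the upper limit $|\nabla^+f|(x)$, with $z_n=x$ if $x$ is isolated. Let $y_n$ maximize $g-kc(z_n,\cdot)$. Since $g$ is bounded and balls are compact, the $y_n$ exist and a subsequence converges to some $y$. By continuity $y$ maximizes $g-kc(x,\cdot)$, and therefore $y\in\partial_kf(x)$. Moreover,
$$f(z_n)-f(x)\le kc(x,y_n)-kc(z_n,y_n)\le k\,d(x,y_n)^{p-1}d(x,z_n).$$
So $G(x)\le k\,d(x,y)^{p-1}$ for both choices of $G$, that is, $G(x)^q/(pk^{q-1})\le kc(x,y)$. Finally,
$$P^{(1-\delta)k}g(x)\ge g(y)-(1-\delta)kc(x,y)=f(x)+\delta kc(x,y).\qquad\square$$

Now assume $\mathbf R^\partial(C)$ or $\mathbf R^+(C)$. Fix $\nu$. We may suppose that $H(\nu)<\infty$ and $\mathcal T(\mu,\nu)>0$. For $k>0$ set
$$\Phi(k)=\sup_{g\in C_b}\{\nu(g)-\Lambda(P^kg)\}.$$
We shall use the scaling identity $P^{rk}(rg)=rP^kg$ for $r>0$.

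**Step 1: $\Phi$ links entropy to transport.** Since $P^kg$ is nonincreasing in $k$, the function $\Phi$ is nondecreasing. Furthermore,
$$\Phi(k)\le H(\nu),\qquad \liminf_{k\to0}\frac{\Phi(k)}k\ge\mathcal T(\mu,\nu).\tag{2}$$
The first bound follows from $g\le P^kg$ and the entropy inequality. For the second, the test function $kg$ gives
$$\frac{\Phi(k)}k\ge\nu(g)-\frac{\Lambda(kP^1g)}k\ \xrightarrow[k\to0]{}\ \nu(g)-\mu(P^1g),$$
and Kantorovich duality applies. In particular $0<\Phi<\infty$.

**Step 2: comparing two values of $\Phi$.** Fix $0<k<1/C$, write $\theta=\theta(kC)$, and take $\varepsilon>0$ with $\varepsilon\theta<1$. For $g\in C_b$ put
$$f=P^kg,\qquad h=P^{(1-\varepsilon\theta)k}g.$$
Apply the restricted log-Sobolev inequality to $f$, optimize over $u$, and use Lemma 2 with $\delta=\varepsilon\theta$. This gives
$$\varepsilon H(\mu_f)\le\mu_f(h-f).$$
By (1) and the entropy inequality,
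$$\Lambda(f)=\mu_f(f)-H(\mu_f)\le\mu_f(h)-(1+\varepsilon)H(\mu_f)\le(1+\varepsilon)\,\Lambda\Big(\frac h{1+\varepsilon}\Big).$$
By scaling, $h/(1+\varepsilon)=P^{k_\varepsilon}\tilde g$, where $\tilde g=g/(1+\varepsilon)$ and $k_\varepsilon=k(1-\varepsilon\theta)/(1+\varepsilon)$. Hence
$$(1+\varepsilon)\big[\nu(\tilde g)-\Lambda(P^{k_\varepsilon}\tilde g)\big]\le\nu(g)-\Lambda(P^kg)\le\Phi(k).$$
Since $\tilde g$ ranges over all of $C_b$,
$$(1+\varepsilon)\,\Phi\Big(k\,\frac{1-\varepsilon\theta}{1+\varepsilon}\Big)\le\Phi(k).\tag{3}$$

**Step 3: integration.** If $\Phi$ is differentiable at $k$, expanding (3) to first order in $\varepsilon$ gives
$$\Phi(k)\le\big(1+\theta(kC)\big)\,k\,\Phi'(k).$$
Apply Lebesgue's theorem to $\log\Phi$. For $0<a<1/C$,
$$\log\frac{\Phi(1/C)}{\Phi(a)}\ge\int_{aC}^1\frac{ds}{s(1+\theta(s))}=\log\frac1{aC}-\int_{aC}^1\frac{\theta(s)}{1+\theta(s)}\frac{ds}s\ge\log\frac1{aC\kappa_p}.$$
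Thus $\Phi(a)/a\le\kappa_pC\,\Phi(1/C)$. Letting $a\to0$ and using (2), we obtain
$$\mathcal T(\mu,\nu)\le\kappa_pC\,H(\nu).\qquad\blacksquare$$

## 3. Proof of Theorem 1(b)

### $\mathbf T(C)\Rightarrow\boldsymbol\tau(C)$

Let $f\in C_b$. Integrating $Q^\lambda f(x)-f(y)\le\lambda c(x,y)$ against couplings of $\mu_f$ and $\mu$ gives
$$\mu_f(Q^\lambda f)-\mu(f)\le\lambda\mathcal T(\mu,\mu_f)\le\lambda C\,H(\mu_f).$$
Jensen's inequality gives $\Lambda(f)\ge\mu(f)$, so by (1),
$$H(\mu_f)\le\mu_f(f)-\mu(f)\le\mu_f(f-Q^\lambda f)+\lambda C\,H(\mu_f).$$
This is $\boldsymbol\tau(C)$.

### $\boldsymbol\tau(C)\Rightarrow\mathbf R^\partial(C)$

By convexity, $(a+b)^p\le w^{1-p}a^p+(1-w)^{1-p}b^p$ for $a,b\ge0$ and $0<w<1$. With $w=u^{-1/(p-1)}$, the triangle inequality yields
$$c(z,y)\le u\,c(x,z)+\beta_p(u)\,c(x,y).$$
So if $f$ is $kc$-convex and $y\in\partial_kf(x)$, then for all $z$,
$$f(x)-f(z)\le kc(z,y)-kc(x,y)\le ku\,c(x,z)+(\beta_p(u)-1)\,kc(x,y).$$
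Optimizing over $z$ and $y$ gives
$$f-Q^{ku}f\le(\beta_p(u)-1)\frac{|\nabla^-_{kc}f|^q}{pk^{q-1}}.$$
It remains to apply $\boldsymbol\tau(C)$ with $\lambda=ku$. This is allowed because $\boldsymbol\tau(C)$ extends to every lower semicontinuous $f$ with $\mu(e^f)<\infty$, by two routine approximations.

If $f$ is bounded, take uniformly bounded continuous $f_j\uparrow f$. The infima $Q^\lambda f_j(x)$ may all be restricted to one compact ball. On a compact set, minima commute with increasing limits of continuous functions. So $Q^\lambda f_j\uparrow Q^\lambda f$, and dominated convergence applies.

In general, let $f_n=\max(-n,\min(f,n))$. Then
$$(f_n-Q^\lambda f_n)e^{f_n}\le(f-Q^\lambda f)e^f.$$
Indeed, the left side vanishes where $f\le-n$. At any other point $x$ we have $f_n(x)\le f(x)$ and $f_n(x)-f_n(z)\le[f(x)-f(z)]_+$ for all $z$. Finally, $\operatorname{Ent}(e^f)\le\liminf_n\operatorname{Ent}(e^{f_n})$ by Fatou's lemma, since $\mu(e^{f_n})\to\mu(e^f)$.

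### $\mathbf R^\partial(C)\Rightarrow\mathbf R^+(C)$ when $X$ is geodesic

We show that $|\nabla^-_{kc}f|(x)\le|\nabla^+f|(x)$ for every $kc$-convex $f=P^kg$ and every $x$. Take a maximizing sequence $(y_n)$ for $P^kg(x)$ with $d(x,y_n)\to R\in[0,\infty]$. There are $\eta_n\to0$ such that
$$f(z)\ge f(x)+kc(x,y_n)-kc(z,y_n)-\eta_n\qquad\text{for all }z.\tag{4}$$
Let $0<\delta<r<R$. For large $n$, choose $z$ in (4) at distance $\delta$ from $x$ on a geodesic to $y_n$. Letting $n\to\infty$ gives
$$\sup_{d(x,z)=\delta}\frac{f(z)-f(x)}\delta\ge k(r-\delta)^{p-1}.$$
Hence $|\nabla^+f|(x)\ge kR^{p-1}$, a bound that is trivial when $R=0$. If $R=\infty$ we are done. Otherwise $(y_n)$ has a limit point $y$ with $d(x,y)=R$, and (4) shows that $y\in\partial_kf(x)$. So $|\nabla^-_{kc}f|(x)\le kR^{p-1}$. $\blacksquare$

This completes the proof of Theorem 1.

## 4. The Hamilton–Jacobi theorem

In this section $(X,d)$ is any metric space. Let $\alpha:[0,\infty)\to[0,\infty)$ be increasing, convex and $C^1$, with $\alpha(0)=0$, and let $\alpha^*(\sigma)=\sup_{v\ge0}\{\sigma v-\alpha(v)\}$. For any $f:X\to\mathbb R$ bounded above, put
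$$U_t(x)=\sup_y\{f(y)-t\,\alpha(d(x,y)/t)\},\qquad t>0.$$

**Theorem 3.** *For all $t>0$ and $x\in X$, the right and left derivatives $\partial_t^\pm U_t(x)$ exist, and*
$$\partial_t^+U_t(x)\ge\alpha^*\big(|\nabla^+U_t|(x)\big),\qquad\partial_t^-U_t(x)\ge\alpha^*\big(|\nabla^-U_t|(x)\big).$$
*If $X$ is geodesic, the first inequality is an equality.*

For compact balls and upper semicontinuous $f$, this is [GRS14, Theorem 1.6]. Ambrosio, Gigli and Savaré [AGS14] independently treated the quadratic case, without compactness. Both proofs express the time derivatives, and bound the slopes, through extreme distances to maximizers or maximizing sequences. This requires stability properties of those distances.

The proof below uses no maximizers. It combines a linearization in the spirit of Danskin's theorem with the classical semigroup inequality (see [Ev98, Chapter 3] and [LV07]). Once the one-sided derivatives are known to exist, the time step can be chosen to match the space step.

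*Proof.* Fix $t$ and $x$.

**Existence of the derivatives.** Choose $R$ with $\frac t2\alpha(\frac R{2t})\ge\sup f-f(x)$. For $s\in[t/2,2t]$, the supremum defining $U_s(x)$ may be restricted to $B=\{y:d(x,y)\le R\}$, because other points do no better than $y=x$.

Put $b(v)=v\alpha'(v)-\alpha(v)$. The derivative $\partial_s[-s\alpha(r/s)]=b(r/s)$ is uniformly continuous on $[0,R]\times[t/2,2t]$. Therefore
$$U_{t+h}(x)=\sup_{y\in B}\Big\{f(y)-t\alpha\Big(\frac{d(x,y)}t\Big)+h\,b\Big(\frac{d(x,y)}t\Big)\Big\}+o(h).$$
The supremum is a finite convex function of $h\in\mathbb R$, equal to $U_t(x)$ at $h=0$. So both one-sided derivatives exist and are finite.

**The inequalities.** For $s,h>0$, convexity and the triangle inequality give
$$(s+h)\,\alpha\Big(\frac{d(w,y)}{s+h}\Big)\le s\,\alpha\Big(\frac{d(z,y)}s\Big)+h\,\alpha\Big(\frac{d(w,z)}h\Big).$$
Hence
$$U_s(z)\le U_{s+h}(w)+h\,\alpha(d(w,z)/h)\qquad\text{for all }w,z.\tag{5}$$
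In particular $U$ is nondecreasing in time, which settles the case of isolated $x$.

Otherwise fix $v>0$, and for $z\ne x$ near $x$ choose $h=d(x,z)/v$. By (5), $U_t(z)\le U_{t+h}(x)+h\alpha(v)$ and $U_{t-h}(x)\le U_t(z)+h\alpha(v)$. Thus, for either sign,
$$v\,\frac{[U_t(z)-U_t(x)]_\pm}{d(x,z)}\le\frac{U_{t\pm h}(x)-U_t(x)}{\pm h}+\alpha(v).$$
Letting $z\to x$ gives $v|\nabla^\pm U_t|(x)-\alpha(v)\le\partial_t^\pm U_t(x)$. So the slopes are finite, and taking the supremum over $v$ proves both inequalities.

**Equality on a geodesic space.** Let $\sigma=|\nabla^+U_t|(x)$ and $\eta>0$. For $y\in B$ and $0<h\le t$, put $v=d(x,y)/(t+h)\le R/t$. Choose $z$ on a geodesic from $x$ to $y$ with $d(x,z)=hv$ and $d(z,y)=tv$. For all small $h$, uniformly in $y\in B$,
$$f(y)-(t+h)\alpha(v)\le U_t(z)-h\alpha(v)\le U_t(x)+h\big[(\sigma+\eta)v-\alpha(v)\big].$$
Taking the supremum over $y\in B$ gives
$$U_{t+h}(x)\le U_t(x)+h\big[\alpha^*(\sigma)+\eta R/t\big].$$
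Let $h\to0$ and then $\eta\to0$ to obtain $\partial_t^+U_t(x)\le\alpha^*(\sigma)$. $\blacksquare$

## References

[AGS14] L. Ambrosio, N. Gigli, G. Savaré, *Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below*, Invent. Math. 195 (2014), 289–391.

[BGL01] S. Bobkov, I. Gentil, M. Ledoux, *Hypercontractivity of Hamilton–Jacobi equations*, J. Math. Pures Appl. 80 (2001), 669–696.

[Ev98] L. C. Evans, *Partial Differential Equations*, American Mathematical Society, 1998.

[FGJ] J. Fontbona, N. Gozlan, J.-F. Jabir, *A variational approach to some transport inequalities*, arXiv:1508.07642.

[GL13] N. Gigli, M. Ledoux, *From log Sobolev to Talagrand: a quick proof*, Discrete Contin. Dyn. Syst. 33 (2013), 1927–1935.

[Go09] N. Gozlan, *A characterization of dimension free concentration in terms of transportation inequalities*, Ann. Probab. 37 (2009), 2480–2498.

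[GRS11] N. Gozlan, C. Roberto, P.-M. Samson, *A new characterization of Talagrand's transport-entropy inequalities and applications*, Ann. Probab. 39 (2011), 857–880.

[GRS13] N. Gozlan, C. Roberto, P.-M. Samson, *Characterization of Talagrand's transport-entropy inequalities in metric spaces*, Ann. Probab. 41 (2013), 3112–3139.

[GRS14] N. Gozlan, C. Roberto, P.-M. Samson, *Hamilton Jacobi equations on metric spaces and transport entropy inequalities*, Rev. Mat. Iberoam. 30 (2014), 133–163. Theorem numbers refer to arXiv:1203.2783.

[JKO98] R. Jordan, D. Kinderlehrer, F. Otto, *The variational formulation of the Fokker–Planck equation*, SIAM J. Math. Anal. 29 (1998), 1–17.

[LV07] J. Lott, C. Villani, *Hamilton–Jacobi semigroup on length spaces and applications*, J. Math. Pures Appl. 88 (2007), 219–229.

[OV00] F. Otto, C. Villani, *Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality*, J. Funct. Anal. 173 (2000), 361–400.

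[Vi09] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
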